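\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{A short proof of bootstrap consistency for debiased and threshold ridge regression with heteroskedastic and dependent errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a high dimensional linear model with dependent and non-stationary errors, Zhang and Politis showed that the dependent wild bootstrap gives valid confidence regions around the debiased and threshold ridge regression estimator. This paper gives a short, self-contained proof of that theorem and of the consistency and Gaussian approximation theorems behind it. The bootstrap variance is the same quadratic form that appears in Stein's method, so once it is shown to be consistent, asymptotic normality costs one Taylor expansion.

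The proof needs no blocking, finite range approximation, smoothed maximum, or Gaussian comparison and anti-concentration inequalities. It also works under weaker assumptions.
\end{abstract}

\section{Introduction}
Inference in a linear model with dependent errors usually rests on two limit theorems: the estimator is approximately normal, and its variance can be estimated. Andrews \cite{Andrews} and de Jong and Davidson \cite{dJD} studied kernel estimators of this variance. Shao \cite{ShaoDWB} introduced the dependent wild bootstrap, which reproduces a kernel estimator by multiplying the data by correlated random weights.

When the number of parameters grows with the sample size, the estimator also has to be regularized. Shao and Deng \cite{ShaoDeng} thresholded the ridge estimator, and Zhang and Politis \cite{ZP22} added a debiasing step. In \cite{ZP}, Zhang and Politis allowed the errors to be heteroskedastic, dependent and non-stationary. They proved consistency (their theorem 1), a Gaussian approximation (theorem 2), and, as their main result, the validity of the dependent wild bootstrap (theorem 3).

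Their proof replaces the errors by variables with a finite range of dependence, cuts the sum into big and small blocks, and applies Lindeberg's method to a smoothed maximum. Four auxiliary parameters are then balanced against one another. A separate martingale argument, run lag by lag, treats the bootstrap variance. Gaussian comparison and anti-concentration bounds in the style of Chernozhukov et al.\ \cite{CCK} join the two parts.

Related limit theorems have been obtained in several ways. Neumann \cite{Neumann} used a variant of Lindeberg's method for non-stationary arrays. Kojevnikov et al.\ \cite{KMS} proved a central limit theorem and the consistency of a kernel variance estimator under network dependence. Chang et al.\ \cite{CCW} and Liu et al.\ \cite{LYZ} gave rates in growing dimension, the latter by martingale embedding, blocking and finite range approximation. Cai et al.\ \cite{CLZ} combined finite range approximation with Stein's method to get a sharp Berry--Esseen bound for studentized sums. Quoting a theorem of this kind would only move the difficulty elsewhere. This paper proves everything it needs from Burkholder's inequality and textbook facts on martingale convergence and weak convergence.

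Our proof of the three theorems rests on three observations.
\begin{enumerate}
\item \emph{One lemma gives both limit theorems.} Let $S=\sum_i a_i\epsilon_i$ be a weighted sum of errors and $T$ its bootstrap variance. A single covariance bound shows that $\E T\approx\E S^2$ and that $\E Sf(S)\approx\E Tf'(S)$ for $f(x)=e^{\ii tx}$. The bootstrap theorem needs $T$ to concentrate in any case, and that concentration then forces $S$ to be normal.
\item \emph{The ridge bias is a small shift of the errors.} By an exact identity, the bias has the same effect as moving the error vector by $o(1)$ in Euclidean norm. It therefore needs no separate treatment for the coefficients, the residuals, the test statistic or the bootstrap.
\item \emph{Compactness replaces the Gaussian inequalities.} The number of linear combinations is bounded in \cite{ZP}, so their covariance matrix converges along subsequences.
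\end{enumerate}

The tools themselves are known. The closest earlier argument is Bolthausen's \cite{Bolthausen} version of Stein's method \cite{Stein} for mixing fields. Lemma \ref{core} follows his decomposition, with the bootstrap kernel in place of a sharp window and resampling in place of mixing. The differential equation for the characteristic function is due to Tikhomirov \cite{Tikhomirov}, and Chatterjee \cite{Chatterjee} combined Stein's method with resampling of independent coordinates. Lemma \ref{resample} is standard, see Efron and Stein \cite{EfronStein} and Wu \cite{Wu}; its consequence \eqref{moment} appears in El Machkouri et al.\ \cite{EVW} and in \cite{ZP}. Proving model selection by a union bound and then linearizing is the plan of \cite{ZP}. What this paper adds is the arrangement above, which makes the remaining machinery unnecessary.

Section \ref{Prelim} fixes the notation and the assumptions. Section \ref{Cons} states the consistency and Gaussian approximation theorems, section \ref{Boot} states the bootstrap theorem, and section \ref{Concl} concludes. The appendices contain the proofs.

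\section{Preliminaries}\label{Prelim}
We observe $y=X\beta+\epsilon$, where $X=(x_{ij})$ is a nonrandom $n\times p$ matrix of rank $p\le n$. The target is $\gamma=M\beta$ for a given $p_1\times p$ matrix $M$. All of these objects may change with $n$.

For vectors, $|\cdot|_q$ is the $\ell^q$ norm and $\circ$ is the entrywise product. For a random variable, $\|U\|_q=(\E|U|^q)^{1/q}$. For a matrix $B$, $B_i$ is its $i$th row and $\|B\|_{op}$ is its operator norm. The letters $c,C$ denote positive constants that do not depend on $n$. We write $\Rightarrow$ for convergence in distribution and $\Prob^*$ for probability given $y$. Unstarred probabilities, norms and $o_p$ terms refer to the joint law of the data and the bootstrap variables.

Let $X=P\,\diag(\lambda_j)\,Q^T$ be the thin singular value decomposition, with $\lambda_1\ge\dots\ge\lambda_p$. For a ridge parameter $\rho_n\ge0$, put
\[
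A=Q\,\diag(\mu_j)\,P^T,\qquad
\mu_j=\frac{\lambda_j}{\lambda_j^2+\rho_n}+\frac{\rho_n\lambda_j}{(\lambda_j^2+\rho_n)^2}.
\]
For $J\subset\{1,\dots,p\}$, let $\Pi_J$ be the projection that sets the coordinates outside $J$ to zero, and let
\[
\tau_i(J)=\bigl(n^{-1}+|(M\Pi_JA)_i|_2^2\bigr)^{1/2}.
\]
For a threshold $b_n>0$, write $\cN=\{j:|\beta_j|>b_n\}$, $\Pi=\Pi_\cN$, $\tau_i=\tau_i(\cN)$ and $\cM=\{i:(M\Pi)_i\ne0\}$. Define the $p_1\times n$ matrix $V$ and the number $v_n$ by
\[
V_i=(M\Pi A)_i/\tau_i,\qquad v_n=\max_i|V_i|_\infty .
\]
Then $|V_i|_2\le1$, and $V_i=0$ for $i\notin\cM$. In the notation of \cite{ZP}, $(c_{ij})=M\Pi Q$ and $c^*=v_n$.

The errors have the form $\epsilon_i=g_i(\dots,e_{i-1},e_i)$, where the $g_i$ are measurable and the $e_l$, $l\in\Z$, are independent with arbitrary laws. If $U$ is a function of $(e_l)$, then $U^{(l)}$ is the same function with the single variable $e_l$ replaced by an independent copy. The physical dependence coefficients are $\delta_{i,j,m}=\|\epsilon_i-\epsilon_i^{(i-j)}\|_m$. Finally, $\Sigma=\E\epsilon\epsilon^T$.

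The following are the assumptions of \cite{ZP}, in matrix form and with the same numbering.

\medskip\noindent\textbf{Assumptions}
\begin{enumerate}
\item $cn^\eta\le\lambda_p\le\lambda_1\le Cn^{1/2}$ for some $\eta\in(0,1/2]$; $\max_{i,j}|x_{ij}|=O(1)$; and $p_1=O(1)$.

\item The errors are centered, and the eigenvalues of $\Sigma$ are at least $c$. For some $m>3/\eta$ and $\alpha_\epsilon>1$,
\[
\max_i\|\epsilon_i\|_m\le C,\qquad
\sum_{j\ge k}\max_i\delta_{i,j,m}\le C(k+1)^{-\alpha_\epsilon}\quad(k\ge0).
\]

\item $|\beta|_2=O(n^{\alpha_\beta})$ for some $\alpha_\beta\in[0,3\eta)$, and the size of $\cN$ satisfies $|\cN|=o(n^{\eta-1/m})$.

\item $\rho_n=O(n^{2\eta-\delta})$ with $(\eta+\alpha_\beta)/2<\delta<2\eta$, and $b_n=C_bn^{-\nu_b}$ with $C_b>0$ and $0<\nu_b<\eta-3/m$. For some $c_b\in(0,1)$, we have $|\beta_j|\ge b_n/c_b$ on $\cN$ and $|\beta_j|\le c_bb_n$ off $\cN$.

\item $\cM\ne\emptyset$, and $c\le|(M\Pi)_i|_2\le C$ for $i\in\cM$. Moreover
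\[
|M(I-\Pi)\beta|_\infty=o(n^{-1/2}),\qquad |X(I-\Pi)\beta|_\infty=o(n^{(1/m-\eta)/2}).
\]

\item The rows $(M\Pi)_i$, $i\in\cM$, are linearly independent, and $v_n=o(n^{-1/4}\log^{-z}n)$ with $z=\max\{9/2,\,3\alpha_\epsilon/(2\alpha_\epsilon-2)\}$.

\item The kernel $K:\R\to[0,\infty)$ is even, integrable, continuously differentiable and decreasing on $[0,\infty)$, with $K(0)=1$. Its Fourier transform is nonnegative and integrable. The bandwidth satisfies $k_n\to\infty$, $k_n=o(n^{2\eta-2\nu_b-4/m})$ and $k_n=O(n^{\eta/2-3/(2m)})$.
\end{enumerate}

\begin{remark}\label{weak}
The decay condition in assumption 2, assumption 6 and assumption 7 enter our proofs only through the following three consequences, respectively.
\begin{enumerate}
\item[(a)] There is a summable nonnegative sequence $(\theta_j)_{j\in\Z}$, not depending on $n$, such that $\|\epsilon_i-\epsilon_i^{(l)}\|_m\le\theta_{i-l}$ for all $i,l$.
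\item[(b)] $v_n\to0$.
\item[(c)] $K$ is even, continuous, integrable, positive definite and non-increasing on $[0,\infty)$, with $0\le K\le K(0)=1$. Also $k_n\to\infty$, $k_nv_n^2\to0$ and $k_n=O(n^{\eta-1/m})$.
\end{enumerate}
For (a), take $\theta_j=C(j+1)^{-\alpha_\epsilon}$ if $j\ge0$ and $\theta_j=0$ otherwise. For (c), positive definiteness follows from Fourier inversion, and $\eta/2-3/(2m)\le\min\{1/4,\eta-1/m\}$. So all three theorems remain true with (a)--(c) in place of those conditions.
\end{remark}

\section{Consistency and Gaussian approximation theorem}\label{Cons}
The debiased ridge estimator and its thresholded version are
\begin{equation}\label{est}
\begin{gathered}
\widetilde\beta=\bigl(I+\rho_n(X^TX+\rho_nI)^{-1}\bigr)(X^TX+\rho_nI)^{-1}X^Ty=Ay,\\
\widehat\cN=\{j:|\widetilde\beta_j|>b_n\},\qquad
\widehat\beta=\Pi_{\widehat\cN}\widetilde\beta,\qquad
\widehat\gamma=M\widehat\beta,\qquad
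\widehat\tau_i=\tau_i(\widehat\cN).
\end{gathered}
\end{equation}
The residuals are $\widehat\epsilon=y-X\widehat\beta$.

\begin{theorem}[Zhang and Politis \cite{ZP}]\label{T1}
Under assumptions 1--5, $\Prob(\widehat\cN\ne\cN)\to0$,
\[
|\widehat\gamma-\gamma|_\infty=O_p(n^{-\eta})\qquad\text{and}\qquad
|\widehat\epsilon-\epsilon|_\infty=o_p(n^{(1/m-\eta)/2}).
\]
\end{theorem}

Inference is based on the statistic $W$ below. Its law is compared with the distribution function $H$, which depends on $n$:
\[
W=\max_{i\le p_1}\frac{|\widehat\gamma_i-\gamma_i|}{\widehat\tau_i},\qquad
H(x)=\Prob\Bigl(\max_{i\in\cM}|V_i\xi|\le x\Bigr),\quad\xi\sim N(0,\Sigma).
\]

\begin{theorem}[Zhang and Politis \cite{ZP}]\label{T2}
Under assumptions 1--6,
\[
\sup_{x\in\R}|\Prob(W\le x)-H(x)|\to0 .
\]
\end{theorem}

\section{Dependent wild bootstrap}\label{Boot}
The function $H$ involves the unknown $\Sigma$ and $\cN$. The following procedure estimates its quantiles.

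\begin{algorithm}[\cite{ZP}]
Fix $\alpha\in(0,1)$.
\begin{enumerate}
\item Independently of the data, draw a centered normal vector $w\in\R^n$ with $\E w_iw_j=K((i-j)/k_n)$. Set $y^*=X\widehat\beta+\widehat\epsilon\circ w$.
\item Apply \eqref{est} to $y^*$ to obtain $\widetilde\beta^*,\widehat\cN^*,\widehat\beta^*,\widehat\gamma^*,\widehat\tau_i^*$. Set $W^*=\max_{i\le p_1}|\widehat\gamma_i^*-\widehat\gamma_i|/\widehat\tau_i^*$.
\item Let $F^*(x)=\Prob^*(W^*\le x)$ and $c^*_{1-\alpha}=\inf\{x:F^*(x)\ge1-\alpha\}$. In practice this quantile is computed by repeating steps 1 and 2.
\item Report the region $\{u\in\R^{p_1}:\max_i|\widehat\gamma_i-u_i|/\widehat\tau_i\le c^*_{1-\alpha}\}$, and reject a hypothesized value of $\gamma$ that lies outside it.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Zhang and Politis \cite{ZP}]\label{T3}
Under assumptions 1--7,
\[
\sup_{x\in\R}|F^*(x)-H(x)|=o_p(1)\qquad\text{and}\qquad
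\Prob(W\le c^*_{1-\alpha})\to1-\alpha .
\]
\end{theorem}

\section{Conclusion}\label{Concl}
The Gaussian approximation and the bootstrap theorem of \cite{ZP} both follow from the concentration of one quadratic form. As remark \ref{weak} records, the shorter proof also asks for less. It drops the rank condition, needs no rate for $v_n$ in theorem \ref{T2}, and admits the Bartlett kernel. The bandwidth may be larger and is no longer tied to the threshold.

Like the original statements, ours assume $p_1=O(1)$ and give no rate for the distributional approximations. The compactness step relies on this assumption. For a growing number of linear combinations, quantitative tools such as those of \cite{CCK,CCW,LYZ} are the natural choice.

\appendix
\section{Some useful results}
Burkholder's inequality \cite{Burkholder} states that real martingale differences $d_l$ satisfy $\|\sum_ld_l\|_m\le C_m\|(\sum_ld_l^2)^{1/2}\|_m$ for $1<m<\infty$. In our setting $m>6$.

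\begin{lemma}\label{resample}
Let $U,Y$ be square integrable, possibly complex, functions of $(e_l)_{l\le n}$. Then
\begin{equation}\label{cov}
|\E UY-\E U\,\E Y|\le\sum_l\|U-U^{(l)}\|_2\,\|Y-Y^{(l)}\|_2 .
\end{equation}
If $U$ is real and in $L^m$, then $\|U-\E U\|_m^2\le C\sum_l\|U-U^{(l)}\|_m^2$.
\end{lemma}

\begin{proof}
Let $\cF_l=\sigma(e_j:j\le l)$ and
\[
d_l(U)=\E(U|\cF_l)-\E(U|\cF_{l-1})=\E(U-U^{(l)}|\cF_l).
\]
If $U\in L^q$ with $q\in\{2,m\}$, then $\|d_l(U)\|_q\le\|U-U^{(l)}\|_q$. Also $U-\E U=\sum_{l\le n}d_l(U)$ in $L^q$, by backward martingale convergence and Kolmogorov's zero--one law. By orthogonality $\E UY-\E U\,\E Y=\sum_l\E\, d_l(U)d_l(Y)$, so Cauchy--Schwarz gives \eqref{cov}. The second claim is Burkholder's inequality followed by the triangle inequality in $L^{m/2}$.
\end{proof}

For $a\in\R^n$ and nonnegative numbers $(s_h)_{h\in\Z}$, Cauchy--Schwarz on each diagonal $i-j=h$ gives
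\begin{equation}\label{diag}
\sum_{i,j}|a_ia_j|\,s_{i-j}\le|a|_2^2\sum_hs_h .
\end{equation}
With $\theta$ as in remark \ref{weak}, put $r_h=\sum_j\theta_j\theta_{j+h}$. Then $\sum_hr_h=(\sum_j\theta_j)^2<\infty$, so
\begin{equation}\label{young}
\sum_l\Bigl(\sum_i|a_i|\theta_{i-l}\Bigr)^2=\sum_{i,j}|a_ia_j|\,r_{i-j}\le C|a|_2^2 .
\end{equation}
Lemma \ref{resample} with $U=a^T\epsilon$ now yields
\begin{equation}\label{moment}
\|a^T\epsilon\|_m\le C|a|_2 .
\end{equation}
Finally, bounding a maximum of $m$th powers by their sum shows that a random vector $Z\in\R^N$ satisfies
\begin{equation}\label{max}
\bigl\||Z|_\infty\bigr\|_m\le N^{1/m}\max_i\|Z_i\|_m .
\end{equation}

\section{Proof of theorem \ref{T1} and theorem \ref{T2}}
Let $K$ be a kernel as in remark \ref{weak}(c), let $k\ge1$, and write $K_{ij}=K((i-j)/k)$. Monotonicity gives $\sum_hK(h/k)\le1+k\int K\le Ck$. Dominated convergence gives
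\[
\omega(k):=\sum_h\bigl(1-K(h/k)\bigr)r_h\to0\qquad\text{as }k\to\infty .
\]
The next lemma contains both the variance estimate and the central limit theorem.

\begin{lemma}\label{core}
Under assumption 2, let $|a|_2\le1$ and put
\[
S=a^T\epsilon,\qquad\sigma^2=\E S^2,\qquad T=\sum_{i,j}K_{ij}a_ia_j\epsilon_i\epsilon_j .
\]
Then, for all $t\in\R$ and with $C$ independent of $a$, $k$ and $t$,
\begin{align}
\|T-\sigma^2\|_2&\le C\sqrt k\,|a|_\infty+\omega(k),\label{hac}\\
\bigl|\E e^{\ii tS}-e^{-\sigma^2t^2/2}\bigr|&\le C(t^2+|t|^3)\bigl(k|a|_\infty+\omega(k)\bigr).\label{clt}
\end{align}
\end{lemma}

\begin{proof}
Let $S_i=\sum_jK_{ij}a_j\epsilon_j$, so that $T=\sum_ia_i\epsilon_iS_i$. By \eqref{moment} and $K_{ij}^2\le K_{ij}$,
\begin{equation}\label{local}
\|S_i\|_4^2\le C\sum_jK_{ij}a_j^2\le Ck|a|_\infty^2 .
\end{equation}
Let $f:\R\to\mathbf{C}$ be $L$-Lipschitz. Resampling $e_l$ changes $f(S-S_i)$ by at most $L\sum_j(1-K_{ij})|a_j|\theta_{j-l}$ in $L^2$. Since $\E\epsilon_i=0$, \eqref{cov} and \eqref{diag} give
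\begin{equation}\label{far}
\Bigl|\E\sum_ia_i\epsilon_if(S-S_i)\Bigr|\le L\sum_{i,j}|a_ia_j|(1-K_{ij})r_{i-j}\le L\,\omega(k).
\end{equation}

First take $f(x)=x$. Then \eqref{far} reads $|\sigma^2-\E T|\le\omega(k)$. By the symmetry of $K$,
\[
T-T^{(l)}=\sum_ia_i(\epsilon_i-\epsilon_i^{(l)})(S_i+S_i^{(l)}).
\]
By H\"older's inequality and \eqref{local}, its $L^2$ norm is at most $C\sqrt k\,|a|_\infty\sum_i|a_i|\theta_{i-l}$. So \eqref{cov} and \eqref{young} give $\mathrm{Var}(T)\le Ck|a|_\infty^2$, which proves \eqref{hac}.

Next take $f(x)=e^{\ii tx}$. Taylor's theorem gives $|f(S-S_i)-f(S)+S_if'(S)|\le t^2S_i^2/2$. Insert this in \eqref{far} and use the first inequality of \eqref{local}:
\[
\bigl|\E Sf(S)-\E Tf'(S)\bigr|
\le|t|\omega(k)+\frac{t^2}{2}\sum_i|a_i|\,\|\epsilon_i\|_2\|S_i\|_4^2
\le|t|\omega(k)+Ct^2k|a|_\infty .
\]
Now replace $T$ by $\sigma^2$ using \eqref{hac}. For $\varphi(t)=\E e^{\ii tS}$ we obtain
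\[
|\varphi'(t)+\sigma^2t\varphi(t)|=\bigl|\E Sf(S)-\sigma^2\E f'(S)\bigr|
\le C(|t|+t^2)\bigl(k|a|_\infty+\omega(k)\bigr).
\]
This proves \eqref{clt}, because
\[
\varphi(t)-e^{-\sigma^2t^2/2}=\int_0^te^{-\sigma^2(t^2-s^2)/2}\bigl(\varphi'(s)+\sigma^2s\varphi(s)\bigr)\,ds .\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{T1}]
Since $(\lambda_j^2+\rho_n)^2=\lambda_j^2(\lambda_j^2+2\rho_n)+\rho_n^2$, we have
\[
\frac1{\mu_j}=\lambda_j+s_j,\qquad
0\le s_j:=\frac{\rho_n^2}{\lambda_j(\lambda_j^2+2\rho_n)}\le\frac{\rho_n^2}{\lambda_p^3}=O(n^{\eta-2\delta})=o(n^{-\alpha_\beta}).
\]
Hence
\begin{equation}\label{sing}
cn^{-1/2}|x|_2\le|A^Tx|_2\le Cn^{-\eta}|x|_2\qquad(x\in\R^p).
\end{equation}
The matrix $R=P\,\diag(s_j)\,Q^T$ satisfies $A(X+R)=I$. So for all $x\in\R^p$ and $u\in\R^n$,
\begin{equation}\label{shift}
A(Xx+u)-x=A(u-Rx),\qquad\text{and}\qquad\|R\|_{op}|\beta|_2\to0 .
\end{equation}

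In particular $\Delta:=\widetilde\beta-\beta=A(\epsilon-R\beta)$. By \eqref{moment}, \eqref{sing} and \eqref{shift},
\begin{equation}\label{Delta}
\|x^T\Delta\|_m\le Cn^{-\eta}|x|_2\qquad(x\in\R^p).
\end{equation}
By \eqref{max}, $\||\Delta|_\infty\|_m\le Cn^{1/m-\eta}=o(b_n)$. Thus, with $\kappa=(1-c_b)/2$, the event $\cE=\{|\Delta|_\infty<\kappa b_n\}$ has probability tending to one. Note that $c_b=1-2\kappa$ and $1/c_b\ge1+2\kappa$. On $\cE$, assumption 4 therefore gives
\begin{equation}\label{good}
\widehat\cN=\cN,\qquad
(1+\kappa)b_n<|\widehat\beta_j|\le2|\beta_j|\ \ (j\in\cN),\qquad
\widehat\beta-\beta=\Pi\Delta-(I-\Pi)\beta .
\end{equation}
Multiply the last identity by $M$ and by $X$. The matrix $M\Pi$ has $O(1)$ rows of norm $O(1)$, and $X\Pi$ has $n$ rows of norm $O(|\cN|^{1/2})$. So \eqref{Delta}, \eqref{max} and assumptions 3 and 5 give $\|\mathbf 1_\cE|\widehat\gamma-\gamma|_\infty\|_m=O(n^{-\eta})$ and
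\begin{equation}\label{resid}
\bigl\|\mathbf 1_\cE|\widehat\epsilon-\epsilon|_\infty\bigr\|_m
\le Cn^{1/m-\eta}|\cN|^{1/2}+o(n^{(1/m-\eta)/2})=o(n^{(1/m-\eta)/2}).
\end{equation}
Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{T2}]
On $\cE$ we have $\widehat\tau_i=\tau_i\ge n^{-1/2}$ and
\[
(\widehat\gamma_i-\gamma_i)/\widehat\tau_i=V_i\epsilon-V_iR\beta-M_i(I-\Pi)\beta/\tau_i .
\]
The last two terms are $o(1)$ by \eqref{shift} and assumption 5. Hence $W=|V\epsilon|_\infty+o_p(1)$.

For a covariance matrix $\Gamma$, let $F_\Gamma$ be the distribution function of $|Z|_\infty$, where $Z\sim N(0,\Gamma)$. If $\Gamma\ne0$, then $F_\Gamma$ is continuous, because $\Prob(|Z|_\infty=x)\le\sum_{i:\Gamma_{ii}>0}\Prob(|Z_i|=x)=0$. Weak convergence to a continuous distribution function is uniform (P\'olya's theorem). Therefore
\begin{equation}\label{polya}
\sup_x|F_{\Gamma'}(x)-F_\Gamma(x)|\to0\qquad\text{as }\Gamma'\to\Gamma\ne0 .
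\end{equation}

We have $H=F_{\Gamma_n}$ with $\Gamma_n=V\Sigma V^T$. The entries of $\Gamma_n$ are bounded by \eqref{moment}. For $i\in\cM$, \eqref{sing} and assumption 5 give $|(M\Pi A)_i|_2\ge cn^{-1/2}$, hence $|V_i|_2\ge c$. So the trace of $\Gamma_n$ is bounded away from zero by assumption 2.

It suffices to show that every subsequence has a further subsequence along which the theorem holds. We may thus assume that
\begin{equation}\label{subseq}
p_1\text{ is constant}\qquad\text{and}\qquad\Gamma_n\to\Gamma\ne0 .
\end{equation}
Write $F=F_\Gamma$. By \eqref{polya}, $H\to F$ uniformly.

Fix $u\in\R^{p_1}$ with $|u|_1\le1$. The vector $a=V^Tu$ has $|a|_2\le1$ and $|a|_\infty\le v_n\to0$. Apply \eqref{clt} with $K(x)=e^{-x^2}$ and $k=v_n^{-1/2}$. This gives $\E e^{\ii tu^TV\epsilon}\to e^{-t^2u^T\Gamma u/2}$ for every $t$. By L\'evy's continuity theorem, $V\epsilon\Rightarrow N(0,\Gamma)$. Hence $W\Rightarrow F$, and P\'olya's theorem completes the proof.
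\end{proof}

\section{Proof of theorem \ref{T3}}
We first replace $W^*$ by the maximum of a conditionally normal vector, and then apply \eqref{hac} to the covariance matrix of that vector.

\begin{proof}[Proof of theorem \ref{T3}]
\emph{Linearization.} By \eqref{shift},
\[
\Delta^*:=\widetilde\beta^*-\widehat\beta=A(\zeta+d),\qquad
\zeta=\epsilon\circ w,\qquad d=(\widehat\epsilon-\epsilon)\circ w-R\widehat\beta .
\]
We claim that, uniformly in $a\in\R^n$,
\begin{equation}\label{bootmoment}
\|a^T\zeta\|_m\le C|a|_2,\qquad\|\mathbf 1_\cE\,a^Td\|_m\le o(1)\,|a|_2 .
\end{equation}
For the first bound, condition on $w$ and apply \eqref{moment}:
\[
\|a^T\zeta\|_m^2\le C\Bigl\|\sum_ia_i^2w_i^2\Bigr\|_{m/2}\le C|a|_2^2 .
\]
For the second, condition on $y$, which determines $\epsilon$ and $\cE$. Then $a^T((\widehat\epsilon-\epsilon)\circ w)$ is centered normal, with variance at most $Ck_n|\widehat\epsilon-\epsilon|_\infty^2|a|_2^2$ by \eqref{diag}. Its $L^m$ norm on $\cE$ is therefore $o(1)|a|_2$, by \eqref{resid} and $k_n=O(n^{\eta-1/m})$. Also $|R\widehat\beta|_2\le2\|R\|_{op}|\beta|_2\to0$ on $\cE$, by \eqref{good}. This proves \eqref{bootmoment}.

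By \eqref{bootmoment}, \eqref{sing} and \eqref{max}, $\|\mathbf 1_\cE|\Delta^*|_\infty\|_m\le Cn^{1/m-\eta}=o(b_n)$. So, with probability tending to one, $\cE$ occurs and $|\Delta^*|_\infty<\kappa b_n$. In that case \eqref{good} gives $\widehat\cN^*=\cN$, whence $\widehat\tau_i^*=\tau_i$ and $\widehat\beta^*-\widehat\beta=\Pi\Delta^*$. That is, $W^*=|V(\zeta+d)|_\infty$. The second bound in \eqref{bootmoment} now yields
\begin{equation}\label{bootlin}
W^*=|V\zeta|_\infty+o_p(1).
\end{equation}

\emph{The bootstrap distribution.} As before we may assume \eqref{subseq}, so that $H\to F$ uniformly and $W\Rightarrow F$. Given $y$, the vector $V\zeta$ is exactly $N(0,\widehat\Gamma)$, where $u^T\widehat\Gamma u$ is the form $T$ of lemma \ref{core} with $a=V^Tu$ and $k=k_n$. Since $k_n\to\infty$ and $k_nv_n^2\to0$, \eqref{hac} gives $u^T\widehat\Gamma u\to_pu^T\Gamma u$ for $|u|_1\le1$. By polarization, $\widehat\Gamma\to_p\Gamma$.

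Let $D=\sup_x|F^*(x)-F(x)|$. For every $h>0$,
\[
D\le\sup_x|F_{\widehat\Gamma}(x)-F(x)|
+\Prob^*\bigl(\bigl|W^*-|V\zeta|_\infty\bigr|>h\bigr)
+\sup_x\bigl(F(x+h)-F(x)\bigr).
\]
The first term is $o_p(1)$ by \eqref{polya}. The expectation of the second tends to zero by \eqref{bootlin}. The third does not depend on $n$ and vanishes as $h\to0$, since $F$ is uniformly continuous. Hence $D=o_p(1)$, which proves the first assertion.

\emph{Coverage.} Write $q=c^*_{1-\alpha}$. We have $F^*(x)<1-\alpha\le F^*(q)$ for $x<q$, so the continuity of $F$ gives $|F(q)-(1-\alpha)|\le D=o_p(1)$. Moreover $F(W)$ converges in distribution to the uniform law on $[0,1]$. By Slutsky's lemma, both outer terms in
\[
\Prob\bigl(F(W)<F(q)\bigr)\le\Prob(W\le q)\le\Prob\bigl(F(W)\le F(q)\bigr)
\]
tend to $1-\alpha$.
\end{proof}
\end{document}
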